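# Sharp oracle inequalities without logarithmic factor in context tree estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove oracle inequalities with leading constant exactly one, in Kullback loss, for the penalized maximum likelihood estimator of a context tree. All trees compete, and a logarithmic rate of $\phi$-mixing suffices. The remainder is of order $1/n$ per leaf, multiplied by the smaller of $\ln(1/p_{\min})$ and $\ln n$, where $p_{\min}$ is the least transition probability. This improves the main theorem of Garivier and Lerasle.

We then ask whether this last factor is needed. When $p_{\min}=0$, no rule that selects a tree can bring it below $\ln n/\ln\ln n$. Under geometric mixing, an aggregated estimator removes it entirely.

**Keywords and phrases:** Context trees, penalized maximum likelihood, sharp oracle inequalities, aggregation, mixing processes.

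## 1. Introduction

In a context tree source, a notion due to Rissanen [16], the number of past symbols needed to predict the next one varies with the past. Much of the statistical literature deals with recovering the tree [5, 8]. When the tree is infinite, or too large for the sample, one rather wants an estimator of the transition kernel $P$ that balances the bias $B(\tau)$ of a tree $\tau$ against its number $N(\tau)$ of leaves.

Garivier and Lerasle [9] obtained such a guarantee for penalized maximum likelihood. Their main result (Theorem 6 and Corollary 11 there) bounds the Kullback loss, with high probability, by

$$C\min_{\tau}\Big\{B(\tau)+\frac1{\widehat p_{\min}}\,\frac{N(\tau)\ln n}{n}\Big\}.$$

Here $\widehat p_{\min}$ is the least nonzero empirical transition probability. The minimum runs over trees of depth at most $\log_{|A|}n$ whose transitions occur either never or at least $(\ln n)^4$ times. The source must have summable $\phi$-mixing coefficients and geometric $\beta$-mixing coefficients. The inequality one would like instead is

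$$\mathbb E\,K_\mu(P,\widehat Q)\le\inf_{\tau}\Big\{B(\tau)+C\,\frac{N(\tau)}n\Big\},\tag{1}$$

over all finite trees and with no lower bound on $P$. Its remainder has the order of the parametric risk on a known tree.

Our first objective is to see how close penalized likelihood comes to (1). Theorem 3 shows that it satisfies (1) when $p_{\min}>0$, with $C$ of order $\ln(1/p_{\min})$. In general it satisfies (1) with $C$ of order $\ln n$. The $\phi$-mixing coefficients may decrease as slowly as $(\ln k)^{-3}$.

Our second objective is to settle (1) when $p_{\min}$ may vanish. Theorem 4 shows that it fails for selection rules. Theorem 5 shows that it holds for an aggregated estimator, under weaker assumptions than those of [9, Corollary 11].

Oracle inequalities for context trees in other distances, with logarithmic remainders, appear in [2, 13]. Penalized likelihood for dependent data is studied in [1], with a loss measured along the observed path, a leading constant larger than one and logarithmic factors. See [7] for independent data, and [10] for prediction along the observed path. For independent examples, bounds like (1) follow from progressive mixtures [6, 19]. Transferring them to mixing data by the usual blocking costs a factor $\ln n$. To our knowledge, (1) was not known for mixing sources.

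Several of our tools have earlier origins. The lattice of subtrees is classical in tree pruning [4]. The proof of Lemma 7 combines Ibragimov's doubling argument [11] with a maximal inequality of the kind used by Peligrad [15]; compare Samson's inequalities [17], which require $\sum_k\phi_k^{1/2}<\infty$. The estimator of Theorem 5 borrows its recursion from context tree weighting [18], and its update is a variant of Soft-Bayes [14].

Section 2 fixes the notation. Section 3 gives a deterministic inequality, which Section 4 applies to mixing sources. Section 5 compares selection and aggregation. The proofs are in the appendix.

## 2. Notation

Let $A$ be a finite alphabet with $|A|\ge2$. Let $(X_i)_{i\in\mathbb Z}$ be stationary, with law $\mu$ and kernel $P(a|x)=\mathbb P(X_0=a\mid X_{-\infty}^{-1}=x)$. Put $\mathcal F_i=\sigma(X_j,\ j\le i)$ and $p_{\min}=\operatorname{ess\,inf}_x\min_aP(a|x)$.

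Words are written with the most recent symbol last. A word $w$ is *below* $v$ if $v$ is a suffix of $w$, equality being allowed. The set of pasts ending with $v$ is $[v]$.

A *tree* is a finite set of words, its leaves, containing exactly one suffix of each past. Its *nodes* are the suffixes of its leaves. We write $\tau\prec\sigma$ if every node of $\tau$ is a node of $\sigma$. The trees $\tau\vee\sigma$ and $\tau\wedge\sigma$ are obtained from the union and the intersection of the node sets. A tree with $j$ leaves has depth less than $j$ and fewer than $2j$ nodes. Coding each node by one bit shows that there are at most $4^j$ such trees.

The loss of a kernel $Q$ is

$$K_\mu(P,Q)=\int\sum_aP(a|x)\ln\frac{P(a|x)}{Q(a|x)}\,d\mu(x).$$

Let $P(a|v)=\mu(va)/\mu(v)$, taken uniform if $\mu(v)=0$. Let $\overline P_\tau$ equal $P(\cdot|v)$ on $[v]$ for each $v\in\tau$. The bias $B(\tau)=K_\mu(P,\overline P_\tau)$ is nonincreasing for $\prec$. For $x\in\mathbb R_+^A$ with sum $|x|$ and a probability vector $q$, put

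$$F(x,q)=\sum_ax_a\ln\frac{x_a}{|x|\,q_a}\ge0.$$

Write $\mu_v=(\mu(va))_{a\in A}$. If $Q$ is constant on each $[v]$, $v\in\tau$, then

$$K_\mu(P,Q)=B(\tau)+\sum_{v\in\tau}F\big(\mu_v,Q(\cdot|v)\big).\tag{2}$$

We observe $X_{1-d}^n$, where $d\ge1$ is arbitrary, and $\mathcal T_d$ is the set of trees of depth at most $d$. Let $\widehat\mu(w)$ be the proportion of times $i\in\{1,\dots,n\}$ at which the word $w$ ends. Put $\widehat\mu_v=(\widehat\mu(va))_a$ and $h(w)=\big(\sqrt{\widehat\mu(w)}-\sqrt{\mu(w)}\big)^2$. For a set of words $\tau$, define

$$\mathcal E(\tau)=\sum_{v\in\tau}\sum_a\widehat\mu(va)\ln\frac{|\widehat\mu_v|}{\widehat\mu(va)},\qquad H(\tau)=\sum_{v\in\tau}\sum_ah(va).$$

## 3. General approach

### 3.1. Assumptions

Let $\mathcal T\subset\mathcal T_d$ be a nonempty collection stable under $\vee$ and $\wedge$. This holds whenever membership is a condition on each leaf, as in [9]. Let $\operatorname{pen}(\tau)=\sum_{v\in\tau}c(v)$ with $c\ge0$. The selected tree is any

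$$\widehat\tau\in\operatorname*{arg\,min}_{\tau\in\mathcal T}\{\mathcal E(\tau)+\operatorname{pen}(\tau)\}.$$

An unseen transition can give the empirical kernel an infinite loss, so some smoothing is needed. Fix $0<\varepsilon\le1/(2|A|)$ and put $\ell=2+\ln(1/\varepsilon)$. For $v\in\widehat\tau$, let $\widetilde P(\cdot|v)$ minimize $F(\widehat\mu_v,q)$ over the probability vectors $q\ge\varepsilon$. Take it uniform if $\widehat\mu_v=0$.

### 3.2. Model selection

**Theorem 1.** *Let $Z=\max_{\sigma\in\mathcal T}\big(10\ell H(\sigma)-\operatorname{pen}(\sigma)\big)_+$. For every stationary source, every sample and every $\tau\in\mathcal T$,*

$$K_\mu(P,\widetilde P)\le B(\tau)+3\operatorname{pen}(\tau)+Z+6|A|\varepsilon\,\mathbf 1_{\varepsilon>p_{\min}}.$$

*Remark 1.* In [9, Theorem 6], the concentration condition yields bounds $(\widehat\mu(w)-\mu(w))^2\le\mu(w)t(w)$. The penalty there is at least $L\sum_{v\in\tau,a}t(va)$, with $L>6+18/\widehat p_{\min}$. Such bounds imply $h(w)\le t(w)$, so the same sum gives $Z=0$ as soon as $L\ge10\ell$. The price of small probabilities becomes logarithmic, and the leading constant becomes one. The latter relies on the additivity of the penalty, which lets us compare $\widehat\tau$ with both $\widehat\tau\vee\tau$ and $\widehat\tau\wedge\tau$.

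## 4. Application in the mixing case

Let $\phi_k$ and $\beta_k$ be the usual mixing coefficients between $\mathcal F_0$ and $\sigma(X_i,\ i\ge k)$; see [3]. In particular, $|\mathbb P(E|\mathcal F_0)-\mathbb P(E)|\le\phi_k$ almost surely for $E\in\sigma(X_i,\ i\ge k)$. Given a nonincreasing sequence $(\varphi_k)$ and $\bar p<1$, we assume

$$\phi_k\le\varphi_k,\qquad\sum_{j\ge0}\varphi_{2^j}^{1/2}<\infty,\qquad\max_a\mu(a)\le\bar p.\tag{M}$$

The last condition only excludes constant sources. Conditions (MC) and (ND) of [9] imply (M), with $\varphi_k$ of order $1/k$. From now on, $c$ and $C$ denote positive constants depending only on $|A|$ and the parameters of the assumptions. They may change from line to line.

Choose $T$ with $\vartheta=\bar p+\varphi_T<1$. Looking at one symbol in every $T$ gives, with $c_0=1/\vartheta$ and $\gamma=\vartheta^{1/T}$,

$$\mathbb P(w\text{ ends at time }i\mid\mathcal F_0)\le c_0\gamma^{\min(i,|w|)}\qquad(i\ge0).\tag{3}$$

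A leaf $v$ contributes at most $\mu(v)\ln|A|$ to the bias. Hence

$$B(\tau\wedge A^d)\le B(\tau)+N(\tau)\,c_0\gamma^d\ln|A|.\tag{4}$$

**Theorem 2.** *Under (M) there is a constant $\kappa\ge|A|$ such that, for all $n$ and $x>0$, with probability at least $1-e^{-x}$, every tree $\tau$ satisfies*

$$nH(\tau)\le\kappa\big(N(\tau)+x\sqrt{N(\tau)}\big).$$

A union bound over words would charge each leaf for its depth. Theorem 2 charges a constant per leaf. It leads to our main result on penalized likelihood.

**Theorem 3.** *Assume (M). Take $\mathcal T=\mathcal T_d$, $\varepsilon\le\max(p_{\min},1/n)$ and $\operatorname{pen}(\tau)=\lambda N(\tau)/n$ with $\lambda\ge20\kappa\ell$. For every $x>0$, with probability at least $1-e^{-x}$,*

$$K_\mu(P,\widetilde P)\le\min_{\tau\in\mathcal T_d}\Big\{B(\tau)+4\lambda\frac{N(\tau)}n\Big\}+\frac{\lambda x^2}{8n}.$$

*Moreover,*

$$\mathbb E\,K_\mu(P,\widetilde P)\le\min_{\tau\in\mathcal T_d}\Big\{B(\tau)+4\lambda\frac{N(\tau)}n\Big\}.$$

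*Remark 2.* If $d\ge C\ln n$, then by (4) the minima extend to all finite trees, with $5$ in place of $4$. If also $\lambda\ge10\kappa\ell(1+x)$, Theorem 2 gives $Z=0$ and the term in $x^2$ disappears.

*Remark 3.* When $p_{\min}>0$, a constant $\lambda$ is allowed and we obtain (1). With $\varepsilon=1/n$, a BIC penalty with a large enough constant covers every source satisfying (M).

*Remark 4.* Suppose $p_{\min}>0$, let $\lambda_n\to\infty$ and take $\varepsilon=1/\lambda_n$. The hypotheses then hold for large $n$, without any knowledge of the source. In particular, the BIC penalty with an arbitrary positive constant eventually satisfies the sharp inequality.

## 5. Selection and aggregation

A *selection rule* uses the sample to choose a tree in $\mathcal T_d$ and a distribution at each leaf. Both choices are arbitrary, except that leaves with $\widehat\mu_v=0$ receive the uniform distribution. This covers $\widetilde P$ with any penalty and any $\varepsilon$. It also covers Laplace or Krichevsky–Trofimov smoothing on any selected tree.

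**Theorem 4.** *Let $|A|=4$, let $n$ be large and let $\ln n\le d\le n$. For every selection rule $\widehat Q$ there are a source with $\phi_k\le3\cdot2^{-k/2}$ and $P\le1/2$, and a tree $\tau\in\mathcal T_d$ with $B(\tau)=0$ and $N(\tau)\ge n^{1/8}/2$, such that*

$$\mathbb E\,K_\mu(P,\widehat Q)\ge c\,\frac{\ln n}{\ln\ln n}\,\frac{N(\tau)}n.$$

*The constant $c$ is absolute.*

Thus the BIC remainder is optimal among selection rules, up to a factor $\ln\ln n$, when $p_{\min}$ may vanish. The obstacle comes from rare contexts missing from the sample. Aggregation overcomes it.

**Theorem 5.** *Assume (M) and $\beta_k\le c_1e^{-c_2k}$. For each $n\ge2$ there is an estimator $\widehat Q$, computed from $X_1^n$ and of memory at most $C\ln n$, such that*

$$\mathbb E\,K_\mu(P,\widehat Q)\le\inf_{\tau\text{ finite}}\Big\{B(\tau)+C\,\frac{N(\tau)}n\Big\}.$$

*Neither $\widehat Q$ nor $C$ depends on the source, except through $|A|$, $(\varphi_k)$, $\bar p$, $c_1$ and $c_2$.*

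*Remark 5.* The sources of Theorem 4 satisfy these assumptions with absolute parameters. On them, selection is therefore worse than aggregation by a factor of order at least $\ln n/\ln\ln n$.

## 6. Conclusion

Penalized likelihood attains (1) when the transition probabilities are bounded below. Otherwise (1) is false for selection and true for aggregation.

We have not closed the $\ln\ln n$ gap between Theorems 3 and 4. Theorem 5 holds in expectation and uses geometric mixing. Our constants are not explicit, and we do not address their calibration by the slope heuristic.

## References

1. J. Aubert, L. Lehéricy and P. Reynaud-Bouret. General oracle inequalities for a penalized log-likelihood criterion based on non-stationary data. arXiv:2405.10582.
2. A. Belloni and R. I. Oliveira. Approximate group context tree. *Ann. Statist.* 45 (2017).
3. R. C. Bradley. Basic properties of strong mixing conditions. A survey and some open questions. *Probab. Surv.* 2 (2005).
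4. L. Breiman, J. Friedman, R. Olshen and C. Stone. *Classification and Regression Trees*. Wadsworth, 1984.
5. P. Bühlmann and A. J. Wyner. Variable length Markov chains. *Ann. Statist.* 27 (1999).
6. O. Catoni. *Statistical Learning Theory and Stochastic Optimization*. Springer, 2004.
7. S. Cohen and E. Le Pennec. Conditional density estimation by penalized likelihood model selection and applications. arXiv:1103.2021.
8. I. Csiszár and Z. Talata. Context tree estimation for not necessarily finite memory processes, via BIC and MDL. *IEEE Trans. Inform. Theory* 52 (2006).
9. A. Garivier and M. Lerasle. Oracle approach and slope heuristic in context tree estimation. arXiv:1111.2191.
10. Y. Han, S. Jana and Y. Wu. Optimal prediction of Markov chains with and without spectral gap. *IEEE Trans. Inform. Theory* 69 (2023).
11. I. A. Ibragimov. A note on the central limit theorem for dependent random variables. *Theory Probab. Appl.* 20 (1975).
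12. P. Massart. *Concentration Inequalities and Model Selection*. Springer, 2007.
13. R. I. Oliveira. Stochastic processes with random contexts: a characterization and adaptive estimators for the transition probabilities. *IEEE Trans. Inform. Theory* 61 (2015).
14. L. Orseau, T. Lattimore and S. Legg. Soft-Bayes: Prod for mixtures of experts with log-loss. arXiv:1901.02230.
15. M. Peligrad. An invariance principle for $\phi$-mixing sequences. *Ann. Probab.* 13 (1985).
16. J. Rissanen. A universal data compression system. *IEEE Trans. Inform. Theory* 29 (1983).
17. P.-M. Samson. Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes. *Ann. Probab.* 28 (2000).
18. F. Willems, Y. Shtarkov and T. Tjalkens. The context-tree weighting method: basic properties. *IEEE Trans. Inform. Theory* 41 (1995).
19. Y. Yang. Mixing strategies for density estimation. *Ann. Statist.* 28 (2000).
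20. B. Yu. Rates of convergence for empirical processes of stationary mixing sequences. *Ann. Probab.* 22 (1994).

## Appendix A. Proof in the general case

We prove Theorem 1. Let $U$ be the set of leaves of $\tau$ below a leaf of $\widehat\tau$. Let $O$ be the set of leaves of $\widehat\tau$ strictly below a leaf of $\tau$. Put $O'=\tau\setminus U$ and $U'=\widehat\tau\setminus O$. Then $\widehat\tau\vee\tau=U\cup O$ and $\widehat\tau\wedge\tau=U'\cup O'$. Comparing $\widehat\tau$ with these two trees gives

$$\mathcal E(\widehat\tau)-\mathcal E(U\cup O)\le\operatorname{pen}(U)-\operatorname{pen}(U'),\qquad\mathcal E(O')-\mathcal E(O)\ge\operatorname{pen}(O)-\operatorname{pen}(O').\tag{5}$$

Let $Q=\overline P_\tau$ if $\varepsilon\le p_{\min}$, and $Q=(1-|A|\varepsilon)\overline P_\tau+\varepsilon$ otherwise. In both cases $Q\ge\varepsilon$. Apply (2) on $U\cup O$, drop a nonnegative term, and use Lemma 6:

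$$\begin{aligned}K_\mu(P,\widetilde P)-K_\mu(P,Q)&\le\sum_{v\in U\cup O}F(\mu_v,\widetilde P)-\sum_{v\in O}F(\mu_v,Q)\\&\le2\sum_{v\in U\cup O}F(\widehat\mu_v,\widetilde P)-\frac12\sum_{v\in O}F(\widehat\mu_v,Q)+2\ell H(U)+3\ell H(O).\end{aligned}$$

Here the kernels are evaluated on $[v]$. Put $S=\sum_{v\in\widehat\tau}F(\widehat\mu_v,\widetilde P)$. The first sum in the last line equals $S+\mathcal E(\widehat\tau)-\mathcal E(U\cup O)$. The second is at least $\mathcal E(O')-\mathcal E(O)$, because empirical frequencies maximize the likelihood on each leaf of $O'$. By (5),

$$K_\mu(P,\widetilde P)\le K_\mu(P,Q)+2\operatorname{pen}(\tau)+2\ell H(\tau)+2S+3\ell H(\widehat\tau)-\tfrac12\operatorname{pen}(\widehat\tau).$$

If $\varepsilon\le p_{\min}$, then $P(\cdot|v)$ competes in the definition of $\widetilde P$. Lemma 6 gives $S\le\ell H(\widehat\tau)$.

Otherwise, take the competitor $(1-|A|\varepsilon)\widehat\mu_v/|\widehat\mu_v|+\varepsilon$. Both $S$ and $K_\mu(P,Q)-B(\tau)$ are then at most $-\ln(1-|A|\varepsilon)\le2|A|\varepsilon$.

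We conclude with $2\ell H(\tau)\le(\operatorname{pen}(\tau)+Z)/5$ and $5\ell H(\widehat\tau)\le(\operatorname{pen}(\widehat\tau)+Z)/2$. ∎

## Appendix B. Proofs in the mixing case

### B.1. Proof of Theorem 2

The words $va$, for $v\in\tau$ and $a\in A$, form a tree with $|A|N(\tau)$ leaves. It is therefore enough to bound $n\sum_{w\in\sigma}h(w)$ by $C(M+x\sqrt M)$ for every tree $\sigma$ with $M$ leaves. We split the leaves according to their last symbols, so that the occurrences of each class do not cluster.

For $k\ge0$, put $M_k=|A|^{2k+2}$. Let $D_k=C_1(k+1)$, where the integer $C_1$ is so large that $c_0M_k^2\gamma^{D_k}\le1$ for all $k$. A *class of level $k$* is a set $W=\{wu:w\in\sigma'\}$, where $u\in A^k$ and $\sigma'$ is a tree, such that $W$ has at most $M_k$ words, all of length at most $M_k$.

Split $W$ into its short words, of length at most $D_k$, and its long words. By (3), given $\mathcal F_0$, the expected number of times in $[1,D_k]$ at which a word of $W$ ends is at most

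$$\sum_{i\le D_k}c_0\gamma^{\min(i,k)}\le\frac{c_0}{1-\gamma}+c_0D_k\gamma^k\le C.$$

For the long words, the times in $(D_k,M_k]$ add at most $c_0M_k^2\gamma^{D_k}\le1$. So both parts are sparse in the sense of Section D.2, with a constant independent of $k$.

Apply Lemma 8 to both parts of every class, with $x+|W|\ln8+k\ln(2|A|)+\ln4$ in place of $x$. There are at most $|A|^k4^j$ classes of level $k$ with $j$ words, so the failure probabilities sum to at most $e^{-x}$. Outside this event, every class of every level $k$ satisfies

$$n\sum_{w\in W}h(w)\le C(|W|+k+x).$$

Given $\sigma$, choose $k$ with $|A|^{2k}\le M<M_k$. Replacing $\sigma$ by $\sigma\vee A^k$ can only increase $\sum h(w)$, by the triangle inequality. The new tree has at most $2M$ leaves and is the union of $|A|^k\le\sqrt M$ classes of level $k$. Sum over these classes and use $k\le\sqrt M$. ∎

### B.2. Proof of Theorem 3

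We have $N+x\sqrt N\le2N+x^2/4$. Theorem 2 therefore gives $Z\le\lambda x^2/(8n)$ with probability at least $1-e^{-x}$. Integrating, $\mathbb EZ\le\lambda/(4n)$. If $\varepsilon>p_{\min}$, then $\varepsilon\le1/n$ and $6|A|\varepsilon\le\lambda/(2n)$. Both statements follow from Theorem 1, since $N(\tau)\ge1$. ∎

## Appendix C. Proofs on selection and aggregation

### C.1. Proof of Theorem 4

*The sources.* Let $A=\{0,1,2,3\}$. Let $2^k$ and $J=2^j$ be the largest powers of two not exceeding $n^{1/8}$ and $\ln n$ respectively. Put $r=2(k+j)+1$ and $\theta=2^{r-1}/(8n)$. Then $r\le\ln n$ for large $n$, and $r\theta\to0$. The *candidates* are the words

$$v(z,\omega)=2\,z\,\omega\,0^{k+j},\qquad z\in\{0,1\}^j,\quad\omega\in\{0,1\}^k.$$

The parameter is a family $(z_\omega)$, and the words $v(z_\omega,\omega)$ are called *special*. Let $(Y_i)$ be i.i.d. with law $(\frac{1-\theta}2,\frac{1-\theta}2,\theta,0)$. Set $X_i=3$ if $Y_i=1$ and a special word ends in $Y$ at time $i-1$. Otherwise set $X_i=Y_i$.

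A candidate contains the letter $2$ only in first position, so no symbol inside one of its occurrences is overwritten. Candidates thus occur at the same times in $X$ and in $Y$. Each has probability $\pi=(1-\theta)^{r-1}/(8n)\in[\frac1{16n},\frac1{8n}]$.

The kernel of $X$ is $(\frac{1-\theta}2,0,\theta,\frac{1-\theta}2)$ after a special word, and the law of $Y_0$ otherwise. The smallest tree $\tau$ containing the special words has $B(\tau)=0$ and $2^k\le N(\tau)\le C2^kj$.

Given $Y_{-\infty}^0$, the future $(X_i)_{i\ge t}$ is affected by this past only if a special word starts at the last $2$ of the past and ends at a time $s\ge t-1$. The time $s$ is determined by the past. At least $s/2$ prescribed symbols of $Y_1^s$ must then be zero, which has probability at most $2^{-(t-1)/2}$. Hence $\phi_t\le2\cdot2^{-(t-1)/2}\le3\cdot2^{-t/2}$.

*Two parameters.* Fix $\omega$ and all coordinates of the parameter except $z_\omega$. Let $L_z(z')$ be $n$ times the contribution of the cylinder $[z'\omega0^{k+j}]$ to the loss when $z_\omega=z$.

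Take $z\ne z'$. With probability at least $1/2$, neither $v(z,\omega)$ nor $v(z',\omega)$ ends in $Y$ at a time in $[-d,n-1]$. On this event the sample, and hence $\widehat Q$, is the same under both parameters. Where the true probability of the letter $3$ is zero, the pointwise loss is at least $\widehat Q(3|x)$. There are three cases.

- The word $v(z',\omega)$ is a node of the selected tree. The leaves below it are unvisited, so $L_z(z')\ge n\pi/4\ge1/64$.
- It is not a node, so $\widehat Q$ equals some $q$ on the whole cylinder, and $q(3)\ge n^{-1/2}$. Considering the pasts of $Y$ in this cylinder with no $2$ in the $r$ preceding positions, we see that the cylinder has mass at least $2^{-r}$. So $L_z(z')\ge2^{-r}n^{1/2}\ge1$.
- It is not a node and $q(3)<n^{-1/2}$. Then $L_{z'}(z')\ge n\pi\big(\frac{1-\theta}4\ln n-\ln3\big)\ge(\ln n)/80$.

Consequently

$$\mathbb EL_z(z')+\frac{\mathbb EL_{z'}(z')}{\ln n}\ge\frac1{160}.$$

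Sum over the ordered pairs $z\ne z'$, divide by $J$, and use $J-1\le\ln n$. This gives $J^{-1}\sum_{z,z'}\mathbb EL_z(z')\ge(J-1)/160$.

The cylinders are disjoint, so we may sum over $\omega$. Under the uniform prior on the parameter, the average risk is at least $2^k(J-1)/(160n)$. Since $J>(\ln n)/2$ and $N(\tau)\le C2^k\ln\ln n$, the theorem follows. ∎

### C.2. Proof of Theorem 5

We may assume that $n$ is large, since the uniform kernel has loss at most $\ln|A|$.

**Step 1: the estimator.** Put $d_0=\lfloor\frac1{10}\log_{|A|}n\rfloor$. Take $D=\lceil c_3\ln n\rceil\ge d_0$, with $c_3$ so large that $c_0\gamma^D\le1/n$ and $\beta_D\le n^{-3}$. Let $k_*$ be the first $k$ with $k+\lceil\gamma^{-k}\rceil>d_0$. Define memories

$$m_k=k+\lceil\gamma^{-k}\rceil\quad(k<k_*),\qquad m_{k_*}=D.$$

Since $D\le Cd_0$, we have $m_k\gamma^k\le C$ for all $k\le k_*$.

In this proof, $\widehat\mu$, $h$ and $H$ refer to the $n'$ times in $(D,n/2]$. For $|v|\le D$, let

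$$p_v(a)=\frac{n'\widehat\mu(va)+1}{n'|\widehat\mu_v|+|A|}.$$

For $|v|\le d_0$, put

$$\widehat\Gamma(v)=\sum_wF(\widehat\mu_w,p_v),\qquad\Gamma(v)=\sum_wF(\mu_w,p_v),$$

where $w$ ranges over the words of length $d_0$ below $v$. Let $\tau_0$ be the smallest tree in which every $v$ with $|v|<d_0$ and $\widehat\Gamma(v)>n^{-4/5}$ is an internal node. A word is *active* if it is below a leaf of $\tau_0$.

A *gate* on $[v]$ has two input kernels $p,q$ and a weight $\alpha\in(0,1)$. Its output is $Q=(1-\alpha)p+\alpha q$. For each *stage* $k\le k_*$ we define kernels of memory at most $m_k$.

- Let $v$ be active, with $k\le|v|\le m_k$. If $|v|=m_k$, put $Q^k_v=p_v$. Otherwise $Q_v^k$ is the output of a gate on $[v]$ with initial weight $1/2$. Its inputs are $p=p_v$ and the kernel $q$ equal to $Q^k_{bv}$ on $[bv]$, $b\in A$.
- Let $u$ be active, with $|u|=k$. If $u\in\tau_0$, put $S_u=Q^k_u$. Otherwise $S_u$ is the output of a gate on $[u]$ with initial weight $(2|A|)^{-k}$. Its inputs are $p=S_{u^-}$ and $q=Q^k_u$, where $u^-$ is the parent of $u$.

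For $u\in\tau_0$ with $|u|>k_*$, put $S_u=Q_u^{k_*}$. The kernel $S$ equals $S_u$ on $[u]$ for each $u\in\tau_0\vee A^{k_*}$.

Cut the second half of the sample into $J=\lfloor n/(6D)\rfloor$ stretches of length $3D$. In each stretch, the first $D$ symbols are discarded, the next $D$ serve as context, and the last $D$ times form a block $I$. After each block, every gate replaces $\alpha$ by the projection $\alpha'$ on $[\alpha/2,(1+\alpha)/2]$ of

$$\alpha+2\eta\alpha(1-\alpha)\sum_{i\in I}\mathbf 1_{[v]}(X_{-\infty}^{i-1})\,\frac{\sqrt q-\sqrt p}{\sqrt Q}(X_i|X_{-\infty}^{i-1}).\tag{6}$$

Here $\eta$ is the constant of Lemma 9. The estimator $\widehat Q$ is the average of the $J$ kernels $S$ in force before the updates.

The joint law of $J+1$ segments separated by gaps of length $D$ is within $J\beta_D$, in total variation, of the product of their laws [20]. All our kernels are at least $1/(n+|A|)$, so the loss is at most $\ln(n+|A|)$. At a cost $C/n$, we may therefore treat the first half and the $J$ retained segments as independent.

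**Step 2: the first half.** By (3), every single word is sparse. Lemma 8 gives $\mathbb P(n'h(w)>C(1+x))\le e^{-x}$.

Put $x_a=n'\mu(va)$, $y_a=n'\widehat\mu(va)+1$ and $t_a=|\sqrt{x_a}-\sqrt{y_a}|\le1+\sqrt{n'h(va)}$. Using $\ln s\le s-1$ twice,

$$n'F(\mu_v,p_v)\le\sum_a\Big(x_a\ln\frac{x_a}{y_a}-x_a+y_a\Big)\le\sum_a\frac{(x_a-y_a)^2}{y_a}\le\sum_at_a^2(2+t_a)^2.$$

It follows that

$$\mathbb EF(\mu_v,p_v)\le C/n.\tag{7}$$

Let $\Omega$ be the event that $n'h(w)\le C\ln n$ for all $|w|\le d_0+1$. For a suitable $C$, we have $\mathbb P(\Omega^c)\le n^{-2}$. On $\Omega$, for all $|v|\le d_0$, the preceding display, Lemma 6 and Minkowski's inequality give

$$F(\mu_v,p_v)\le\frac{C\ln^2n}n,\qquad\Big|\sqrt{\widehat\Gamma(v)}-\sqrt{\Gamma(v)}\Big|\le\sqrt{C\,H(A^{d_0})\ln n}=o(n^{-2/5}).$$

This has two consequences on $\Omega$.

(i) Every active $v$ with $|v|\le d_0$ has $\Gamma(v)\le2n^{-4/5}$. The sum of these numbers is at most $\delta:=Cn^{-7/10}$.

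(ii) If a tree $\tau$ satisfies $B(\tau)-B(\tau\vee A^{d_0})<n^{-4/5}/5$, then $\tau_0\prec\tau$. Otherwise some $v$ with $|v|<d_0$ and $\widehat\Gamma(v)>n^{-4/5}$ would lie below a leaf of $\tau$. By (2), the decrease in bias would then be at least $\Gamma(v)-F(\mu_v,p_v)\ge n^{-4/5}/5$.

**Step 3: the gates.** Condition on a first half in $\Omega$. Let

$$R_v(Q)=-\mathbb E\big[\mathbf 1_{[v]}(X_{-\infty}^{-1})\ln Q(X_0|X_{-\infty}^{-1})\big]$$

for a fixed kernel $Q$. For a kernel that evolves with the blocks, let $\overline R_v$ be the expectation of the average of $R_v$ over the $J$ steps.

Consider a gate on $[v]$ at stage $k$. A function of $X_{-m_k}^0$ that vanishes unless $v$ ends at time $-1$ is $(m_k+1,C)$-sparse. This follows from (3), $|v|\ge k$ and $m_k\gamma^k\le C$.

For $k=k_*$, Lemma 7(i) gives hypothesis (a) of Lemma 9. For $k<k_*$, Lemma 7(ii) gives the variance bound in hypothesis (b). In that case each input is, on every cylinder of length $d_0$, a convex combination of kernels $p_{v'}$ with $v'$ active and $|v'|\le d_0$. By convexity and (i), its risk exceeds that of the best kernel of memory $d_0$ by at most $\delta$. So (b) holds, and $D\delta\to0$.

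Apply Lemma 9 conditionally on the earlier blocks, and sum over the blocks. The logarithms telescope, and $JD\ge cn$. A gate with initial weight $\alpha_0$ thus satisfies

$$\overline R_v(Q)\le\min\Big\{\overline R_v(q)+\frac Cn\ln\frac1{\alpha_0},\ \ \overline R_v(p)+\frac Cn\ln\frac1{1-\alpha_0}\Big\}+CD\delta^2\,\mathbf 1_{k<k_*}.\tag{8}$$

There are at most $Cn^{1/10}\ln n$ gates with $k<k_*$. Their last terms add up to at most $C/n$, and we omit them below.

**Step 4: comparison with a tree.** Let $\tau_0\prec\tau\prec A^D$. Along each past, stop at the shortest active suffix $u$ such that either $|u|\ge k_*$, or $u$ is a node of $\tau$ and all leaves of $\tau$ below $u$ have length at most $m_{|u|}$. Every leaf of $\tau$ meets this condition. The stopping words therefore form a tree $\sigma$ with $\tau_0\prec\sigma\prec\tau$.

For $u\in\sigma$, put $k(u)=\min(|u|,k_*)$. Apply (8) at the nodes of $\tau$ below $u$, choosing $q$ at internal nodes and $p$ at leaves. We obtain

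$$\sum_{u\in\sigma}\overline R_u(Q_u^{k(u)})\le\sum_{v\in\tau}R_v(p_v)+\frac{CN(\tau)}n.$$

Passing from $Q_u^{k(u)}$ to $S_u$ costs nothing if $u\in\tau_0$. Otherwise it costs $C|u|/n$, by (8). In the latter case, with $k=|u|$, the parent of $u$ is active and was not a stopping word. The part of $\tau$ below this parent has height greater than $\gamma^{-(k-1)}$, hence at least that many leaves. There are thus at most $N(\tau)\gamma^{k-1}$ such parents of length $k-1$, and

$$\sum_{u\in\sigma\setminus\tau_0}|u|\le|A|N(\tau)\sum_{k\ge1}k\gamma^{k-1}\le CN(\tau).$$

Finally, we pass from the $S_u$, $u\in\sigma$, to $S$ by choosing $p$ in (8) at all later gates of the second type. This costs at most $(C/n)\sum_k|A|^k(2|A|)^{-k}\le C/n$.

By convexity and (2), the conditional expected loss of $\widehat Q$ is at most

$$B(\tau)+\sum_{v\in\tau}F(\mu_v,p_v)+\frac{CN(\tau)}n.$$

With (7), this proves $\mathbb EK_\mu(P,\widehat Q)\le B(\tau)+C_2N(\tau)/n$ for every fixed $\tau\prec A^D$ such that $\tau_0\prec\tau$ throughout $\Omega$.

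**Step 5: arbitrary trees.** By (4), it is enough to consider $\tau\prec A^D$. If $B(\tau)-B(\tau\vee A^{d_0})<n^{-4/5}/5$, then Step 4 applies to $\tau$, by (ii). Otherwise apply Step 4 to $\tau\vee A^{d_0}$, which always refines $\tau_0$. The remainder increases by at most $C_2n^{-9/10}$. For large $n$ this is less than the decrease in bias. ∎

## Appendix D. Technical tools

### D.1. Kullback divergence and square roots

The next lemma is a Lipschitz form of the classical comparisons between Kullback and Hellinger divergences; see [12, Chapter 7].

**Lemma 6.** *If $q\ge\varepsilon$, $\ell=2+\ln(1/\varepsilon)$ and $x,x'\in\mathbb R_+^A$, then*

$$\big|\sqrt{F(x,q)}-\sqrt{F(x',q)}\big|^2\le\ell\sum_a\big(\sqrt{x_a}-\sqrt{x'_a}\big)^2.$$

*In particular, $F(x,q)\le2F(x',q)+2\ell\sum_a(\sqrt{x_a}-\sqrt{x'_a})^2$.*

*Proof.* For $z>0$,

$$z\ln^2z\le\big(2+(\ln z)_+\big)(z\ln z-z+1).$$

Indeed, on $(0,1]$ the difference of the two sides has derivative $-\ln^2z$ and vanishes at $1$. For $z=e^t\ge1$ it equals $(t-2)e^t+t+2\ge0$.

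View $F$ as a function of $(\sqrt{x_a})_a$ on the open orthant, and put $z_a=x_a/(|x|q_a)\le1/\varepsilon$. Then

$$|\nabla F|^2=4|x|\sum_aq_az_a\ln^2z_a\le4\ell F.$$

So $\sqrt{F+\iota}$ is $\sqrt\ell$-Lipschitz for every $\iota>0$. Let $\iota\to0$ and extend by continuity. ∎

### D.2. Tools for mixing processes

Assume (M). For a function $f$ of $X_{-\infty}^0$, let $f_i$ be its translate to time $i$, and put $\mu(f)=\mathbb Ef_0$. We call $f$ *$(D,s)$-sparse* if it depends only on $X_{1-D}^0$ and

$$\sum_{i=1}^D\mathbb P(f_i\ne0\mid\mathcal F_0)\le s\quad\text{almost surely}.$$

In this subsection, constants may depend on $s$ but not on $D$.

**Lemma 7.** *Let $f$ be $(D,s)$-sparse and let $S_m=\sum_{i=1}^m(f_i-\mu(f))$.*

*(i) For $m\le D$, $\mathbb E\big(\sum_{i\le m}f_i\big)^2\le Cm\,\mu(f^2)$.*

*(ii) For all $m$, $\mathbb ES_m^2\le Cm\,\mu(f^2)$.*

*(iii) There is $c>0$ such that, if $|f|\le c$, then $\mathbb Ee^{S_n}\le6\exp(Cn\mu(f^2))$ for all $n$.*

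*Proof.* (i) Let $M_i$ count the times $j\in[i,m]$ with $f_j\ne0$. Then $\mathbb E[M_i|\mathcal F_i]\le1+s$. Since $M_i^2\le2\sum_{j=i}^m\mathbf 1_{f_j\ne0}M_j$, we get $\mathbb E[M_i^2|\mathcal F_i]\le2(1+s)^2$. At the times where $f_i\ne0$, the $M_i$ are distinct positive integers. Cauchy–Schwarz therefore gives $(\sum f_i)^2\le2\sum f_i^2M_i^2$. Take expectations.

(ii) We use the inequality $\rho_k\le2\sqrt{\phi_k}$, where $\rho_k$ is the maximal correlation between $\mathcal F_0$ and $\sigma(X_i,\ i\ge k)$; see [3]. Group the terms into blocks of length $D$, and let $\sigma_j=\|S_{jD}\|_2$. Two sums of blocks separated by $g\ge1$ blocks have correlation at most $2\sqrt{\varphi_g}$. Shifting the second half of a sum by $g$ blocks gives

$$\sigma_{2j}\le\big(2(1+2\sqrt{\varphi_g})\big)^{1/2}\sigma_j+2g\sigma_1.$$

Take $j=2^i$ and $g=2^{\lfloor i/3\rfloor}$. The numbers $t_i=2^{-i/2}\sigma_{2^i}$ satisfy $t_{i+1}\le(1+\sqrt{\varphi_g})t_i+2^{1-i/6}\sigma_1$. By (M), $t_i\le C\sigma_1$. Binary expansion then gives $\sigma_j\le C\sqrt j\,\sigma_1$. Use (i) for $\sigma_1$ and for the last, incomplete block.

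(iii) Let $|f|\le c$, with $c$ to be chosen, and assume $\mu(f^2)>0$. Put $m=\lfloor c^2/\mu(f^2)\rfloor\ge1$, and fix $T$ with $\varphi_T\le1/12$. Let $k\le m$.

The terms of $S_k$ with $i<D+T$ have total conditional $L^1$ norm, given $\mathcal F_0$, at most $2c(s+T)$. The sum of the other terms is measurable with respect to $\sigma(X_i,\ i\ge T)$. By (ii), its variance is at most $Cc^2$. The inequalities of Markov and Chebyshev, with the definition of $\phi_T$, give a constant $b$ independent of $c$ such that

$$\mathbb P(|S_k|>bc\mid\mathcal F_0)\le1/4\qquad(k\le m).$$

By stationarity this holds from any starting time. Let $\nu$ be the first $k$ with $|S_k|>2bc$. On $\{\nu\le m\}$, we have $|S_m|>bc$ with conditional probability at least $3/4$ given $\mathcal F_\nu$. Hence $\mathbb P(\nu\le m|\mathcal F_0)\le1/3$. The increments are at most $2c$, so restarting at $\nu$ yields

$$\mathbb P\Big(\max_{k\le m}|S_k|>j(2b+2)c\ \Big|\ \mathcal F_0\Big)\le3^{-j}.$$

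Choose $c=\ln2/(2b+2)$. Then $\mathbb E[\exp\max_{k\le m}|S_k|\mid\mathcal F_0]\le\sum_{j\ge0}2^{j+1}3^{-j}=6$. Successive conditioning gives $\mathbb Ee^{S_n}\le6^{\lceil n/m\rceil}$. Finally, $1/m\le2\mu(f^2)/c^2$. ∎

A finite set $W$ of words, none a suffix of another, is called *sparse* if the indicator that one of them ends at time $0$ is $(D,s)$-sparse for some $D$.

**Lemma 8.** *If $W$ is sparse, then for all $x>0$,*

$$\mathbb P\Big(n\sum_{w\in W}h(w)>C(|W|+x)\Big)\le e^{-x}.$$

*Proof.* We may assume $W\neq\emptyset$. Put $N_w=n\widehat\mu(w)$, $m_w=n\mu(w)$ and $\Delta_w=\sqrt{N_w}-\sqrt{m_w}$. Let $\widehat k_w$ be $\Delta_w$ rounded towards zero to an integer.

Fix $k\in\mathbb Z^W$ and $0<\theta\le c$. Let $f$ take the value $f(w)=\theta k_w/(\sqrt{m_w}+|k_w|)$ when $w$ ends at time $0$, with $0/0=0$, and let it vanish elsewhere. Then $|f|\le c$ and $n\mu(f^2)\le\theta^2\|k\|^2$.

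On $\{\widehat k=k\}$, we have $k_w\Delta_w\ge k_w^2$ and $\sqrt{m_w}+|k_w|\le2(\sqrt{N_w}+\sqrt{m_w})$. Therefore

$$S_n=\sum_wf(w)(N_w-m_w)\ge\theta\|k\|^2/2.$$

For a small constant $\theta$, Lemma 7(iii) gives $\mathbb P(\widehat k=k)\le6e^{-\theta\|k\|^2/4}$. Summing over $k$, we get $\mathbb E\exp(\theta\|\widehat k\|^2/8)\le C^{|W|}$. Conclude with Markov's inequality and $nh(w)=\Delta_w^2\le2\widehat k_w^2+2$. ∎

### D.3. Aggregation of two kernels

Consider a gate on $[v]$ with fixed positive inputs $p,q$ of memory at most $m$, and a block $I$ of $D$ consecutive times. Write $\Sigma f=\sum_{i\in I}f_i$. Below, $f$ ranges over the functions of $X_{-m}^0$ that vanish unless $v$ ends at time $-1$.

**Lemma 9.** *For each $V\ge1$ there are $\eta,c,C>0$, depending only on $V$, with the following property. Suppose that one of these hypotheses holds.*

*(a) $\mathbb E(\Sigma f)^2\le VD\mu(f^2)$ for all $f$. In this case put $\delta=0$.*

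*(b) $\operatorname{Var}(\Sigma f)\le VD\mu(f^2)$ for all $f$. Moreover, $R_v(p)$ and $R_v(q)$ exceed the infimum of $R_v$ over kernels of memory $m$ by at most $\delta$, and $D\delta\le c$.*

*Then the update (6) satisfies*

$$\mathbb E\ln(\alpha'/\alpha)\ge\eta D\big(R_v(Q)-R_v(q)\big)-CD^2\delta^2.$$

*The same holds with $1-\alpha'$, $1-\alpha$ and $p$ in place of $\alpha'$, $\alpha$ and $q$.*

*Proof.* The update is symmetric, so we prove the first inequality. Let $z=q/Q$ and $z'=p/Q$, evaluated at $(X_0|X_{-\infty}^{-1})$ on $[v]$, and let $z=z'=1$ elsewhere. Thus $\alpha z+(1-\alpha)z'=1$. Define

$$t=\ln z,\qquad s=\alpha\sqrt z+(1-\alpha)\sqrt{z'},\qquad\xi=1-s^2\in[0,1],\qquad y=2(\sqrt z-s),\qquad r=\frac{1-\alpha}\alpha.$$

Then $\mu(t)=R_v(Q)-R_v(q)$. Also $y=2(1-\alpha)(\sqrt z-\sqrt{z'})$ and $y^2=4r\xi$.

Put $\Lambda=1/(16\eta V)$. Choose $\eta$ so small that $\Lambda\ge4$ and $192V^2\eta(1+2\ln\Lambda)\le1$. Let $\underline y=y\mathbf 1_{y\le\Lambda}$ and $G=\ln(1+\eta y)\mathbf 1_{y>\Lambda}$.

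*A pointwise bound.* We claim that

$$t\le\underline y-2\eta V\underline y^2+\frac G{4V\eta}-\frac\xi2.\tag{9}$$

We have both $t\le2(\sqrt z-1)\le y-\xi$ and $t\le2\ln(1+y/2)$.

If $y\le\Lambda$, average these two bounds and use $a-\ln(1+a)\ge a^2/(2+2a_+)$ with $a=y/2$. This gives $t\le y-\xi/2-y^2/(8\Lambda)$, which is (9).

If $y>\Lambda$, then $t\le2\ln y\le3\ln y-\xi/2$. By concavity, $G\ge\ln(1+y/\Lambda)/(16V)$. Also $\ln y\le(1+2\ln\Lambda)\ln(1+y/\Lambda)$. Hence $G\ge12V\eta\ln y$, and (9) follows.

*Means in case (b).* We show that

$$|\mu(\underline y)|+\mu(y>\Lambda)\le C\delta,\qquad\mu(y)\le C\delta\sqrt r.\tag{10}$$

By convexity, $R_v(Q)$ is also within $\delta$ of the infimum. So $|\mu(t)|\le\delta$ and $|\mu(\ln z')|\le\delta$. Since $\xi\le-2\ln s\le-\alpha t-(1-\alpha)\ln z'$, we get $\mu(\xi)\le\delta$.

Comparing $Q$ with $(Q+q)/2$ gives $\mu\big(t/2+\ln\cosh(t/2)\big)\le\delta$. It follows that $\mu(\min(t^2,|t|))\le C\delta$.

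On $\{y>\Lambda\}$ we have $t>1$. On $\{y\le\Lambda\}$, $t$ is bounded above, and $y-t=2(e^{t/2}-1-t/2)+2(1-s)$. In both cases $|\underline y-t|\le C\min(t^2,|t|)+2\xi$. This proves the first part of (10).

For $r\ge1$, the second part follows from the first and $y\le2\sqrt r$. For $r\le1$, the symmetric form of $t\le y$ is $\ln z'\le-y/r$, which gives $\mu(y)\le r\delta$.

*The update.* Let $g(a)=\ln\max(1/2,1+a)$. We have $\alpha'/\alpha=\min\{1+r/2,\ \max(1/2,1+\eta\Sigma y)\}$. Therefore

$$\ln(\alpha'/\alpha)\ge g(\eta\Sigma y)-(\eta\Sigma y-r/2)_+\ge g(\eta\Sigma y)-\frac{\eta^2(\Sigma y)_+^2}{2r}.$$

For real $a$ and $b\ge0$,

$$g(a+b)\ge a-2a^2+\tfrac12\ln(1+b).$$

For $a\ge1/2$ this is clear. For $|a|\le1/2$, write the left side as $\ln(1+a)+\ln(1+b/(1+a))$ and use concavity. For $a\le-1/2$, use $\max(1/2,1+a+b)\ge(1+b)/(1+2|a|)$. Taking $a=\eta\Sigma\underline y$ and $b=\eta\Sigma(y-\underline y)$, we obtain

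$$\ln(\alpha'/\alpha)\ge\eta\Sigma\underline y-2\eta^2(\Sigma\underline y)^2+\tfrac12\max_{i\in I}G_i-\frac{\eta^2(\Sigma y)_+^2}{2r}.\tag{11}$$

In both cases (a) and (b), the hypotheses and (10) give

$$\mathbb E(\Sigma\underline y)^2\le VD\mu(\underline y^2)+CD^2\delta^2,\qquad\frac{\mathbb E(\Sigma y)_+^2}r\le8VD\mu(\xi)+CD^2\delta^2.$$

For $x\ge0$, let $M_x=\Sigma\mathbf 1_{G>x}$. In case (b), (10) gives $\mathbb EM_x\le CD\delta\le V$ if $c$ is small. So $\mathbb EM_x^2\le2V\mathbb EM_x$ in both cases. By Cauchy–Schwarz, $\mathbb P(M_x>0)\ge\mathbb EM_x/(2V)$. Integrating in $x$ yields $\mathbb E\max_iG_i\ge D\mu(G)/(2V)$.

Taking expectations in (11),

$$\mathbb E\ln(\alpha'/\alpha)\ge\eta D\,\mu\Big(\underline y-2\eta V\underline y^2+\frac G{4V\eta}-4\eta V\xi\Big)-CD^2\delta^2.$$

Since $4\eta V\le1/2$, inequality (9) bounds the right side below by $\eta D\mu(t)-CD^2\delta^2$. ∎
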